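# Colouring polynomials and edge counts in vertex partitions

Claude

*Autonomous unpublished manuscript*

## Abstract

All graphs in this paper are finite, and they are simple unless stated otherwise. The symmetric Tutte polynomial $X_G(x;t)$, which is equivalent to the $U$-polynomial, counts the vertex partitions of $G$ by the sizes of the parts and the total number of edges inside the parts. Its strong form records the number of edges inside each part. Thatte showed that the first invariant determines the second for trees. Merino and Noble asked whether it does so for all loopless graphs.

We show that it does not, even for connected bipartite graphs of arbitrarily large girth. The two invariants are in fact separated by a strictly increasing infinite sequence of invariants. We also give an explicit pair of graphs on 120 vertices, and use it to find exactly which two-colour specialisations of the strong polynomial are determined by $X_G(x;t)$.

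Our main tools are an expansion over connected partitions and a determinant identity that turns a linear relation among small graphs into a pair of large graphs. The same identity shows that in Lovász's cancellation law for $\hom(G,\cdot)$, the class of all graphs cannot be replaced by any proper hereditary class.

## 1 Introduction

The $U$-polynomial of Noble and Welsh [14], the polychromate of Brylawski [4] and the symmetric Tutte polynomial of Stanley [17] determine each other [14, 16]. Each has a natural strengthening, and Merino and Noble [12] proved that the three strong invariants also determine each other. They asked whether two loopless graphs can have the same $U$-polynomial but different strong $U$-polynomials. We answer this question using simple graphs.

### 1.1 Notation

#### 1.1.1 Graphs and partitions

We write $[m]=\{1,\dots,m\}$. A graph $G$ has $\nu(G)\ge 1$ vertices and $\epsilon(G)$ edges. The *cycle rank* of a connected graph is $\gamma(G)=\epsilon(G)-\nu(G)+1$. A partition of $V(G)$ is *connected* if each of its parts induces a connected subgraph.

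For integer vectors $\mathbf v$ and $\mathbf e$, let $\theta(\mathbf v,\mathbf e;G)$ be the number of ordered partitions $(V_1,\dots,V_k)$ of $V(G)$ with $|V_i|=v_i$ and $\epsilon(G[V_i])=e_i$ for all $i$.

#### 1.1.2 Models

A *model* consists of a finite set $C$ of colours, complex weights $x_c$ for $c\in C$, and a complex symmetric matrix $W$ indexed by $C$. For $\phi\colon V(G)\to C$, put
$$
w_G(\phi)=\prod_{uv\in E(G)}W(\phi(u),\phi(v)),\qquad
Z(G)=\sum_\phi w_G(\phi)\prod_{v\in V(G)}x_{\phi(v)}.
$$
The model is *diagonal* if $W(c,d)=1$ whenever $c\ne d$. We then write $W(c,c)=1+t_c$.

### 1.2 The symmetric Tutte polynomial and its strong form

Consider diagonal models with arbitrarily many colours. If all $t_c$ equal $t$, then $Z(G)$ gives the *symmetric Tutte polynomial* $X_G(x;t)$. If the $t_c$ are independent, it gives the *strong symmetric Tutte polynomial*. The latter is the generating function of the numbers $\theta(\mathbf v,\mathbf e;G)$, and is equivalent to the strong polychromate of Bollobás and Riordan [3].

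**Definition 1.1.** We write $G\equiv_r H$ if $Z(G)=Z(H)$ in every diagonal model in which the $t_c$ take at most $r$ distinct values.

Thus $G\equiv_1H$ means that $G$ and $H$ have the same $U$-polynomial. They have the same strong $U$-polynomial if and only if $G\equiv_rH$ for every $r$.

**Remark.** Moving a loop from one vertex to another preserves $X_G(x;t)$, but may change the numbers $\theta$. This is why the question excludes loops.

The following result is our starting point.

**Theorem 1.2** (Thatte [18]). *If $T$ is a tree, then its chromatic symmetric function $X_T(x;-1)$ determines $\theta(\mathbf v,\mathbf e;T)$ for all $\mathbf v$ and $\mathbf e$.*

Thatte's method is to group a count according to connected partitions and then invert a triangular linear system. For a tree, a connected partition determines how many edges lie in each of its parts, so the grouping loses nothing. In Section 2 a similar grouping appears for graphs with cycles, where it computes the rank of a linear system. We then show that a drop in this rank is always witnessed by a pair of graphs.

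In Section 3 we deduce our main result, Theorem 3.1: for every $r$, the relation $\equiv_{r+1}$ is strictly finer than $\equiv_r$, even on bipartite graphs of large girth. The case $r=1$ answers the question of Merino and Noble. Theorem 3.3 gives a complete answer for two colours.

For recent work on these invariants, including computations on small graphs, see Kirillov, Nenashev, Shapiro and Vaintrob [9]. We know of no earlier pair of simple graphs that answers the question, and our claim of novelty concerns simple graphs only.

Two ideas are borrowed. Hiding the parity of a permutation inside a symmetric graph is in the spirit of Cai, Fürer and Immerman [5] and Nýdl [15]. Ranks of spaces of colouring functions, and interpolation by gluing graphs, come from the theory of connection matrices [7, 11].

### 1.3 Homomorphism counts

Lovász [10] proved that the numbers $\hom(Q,G)$, for all graphs $Q$, determine $G$. He proved the same for the numbers $\hom(G,Q)$. In the first statement it is enough to use 2-degenerate graphs $Q$, by a theorem of Dvořák [6].

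Restrictions on $Q$ in the second statement were studied by Garijo, Goodall and Nešetřil [8] and by Atserias, Kolaitis and Wu [1]. In Section 4 we determine which hereditary classes suffice. Among classes of simple graphs, only the class of all graphs does.

## 2 Counting lemmas

Fix integers $m\ge2$ and $s\ge1$, and a group $\Lambda$ of permutations of $[s]$. Let $\Omega=[m]\times[s]$, and call the sets $B_i=\{i\}\times[s]$ *blocks*. Let $\Gamma$ be the group of all permutations
$$
(i,u)\mapsto(\pi(i),\lambda_i(u)),
$$
where $\pi$ is an even permutation of $[m]$ and $\lambda_1,\dots,\lambda_m\in\Lambda$.

**Definition 2.1.** A *frame* is a graph $K$ that contains $\Omega$ as an independent set, such that every element of $\Gamma$ extends to an automorphism of $K$.

Given graphs $Y_1,\dots,Y_m$ on $[s]$, let $K\langle Y_1,\dots,Y_m\rangle$ be obtained from $K$ by placing $Y_i$ on $B_i$. The *associated pair* is
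$$
G=K\langle Y_1,Y_2,Y_3,\dots,Y_m\rangle,\qquad H=K\langle Y_2,Y_1,Y_3,\dots,Y_m\rangle.
$$

Fix a model. We write a colouring of $\Omega$ as $\boldsymbol\phi=(\phi_1,\dots,\phi_m)$, where $\phi_j\colon[s]\to C$. Let $F_K(\boldsymbol\phi)$ be the sum of those terms of $Z(K)$ whose colourings extend $\boldsymbol\phi$. The function $F_K$ is $\Gamma$-invariant. For a graph $Y$ on $[s]$, put
$$
\overline w_Y(\phi)=\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}w_Y(\phi\circ\lambda).
$$

**Lemma 2.2.** *The associated pair satisfies*
$$
Z(G)-Z(H)=\frac2{m!}\sum_{\boldsymbol\phi}F_K(\boldsymbol\phi)\,
\det\big(\overline w_{Y_i}(\phi_j)\big)_{i,j}. \tag{1}
$$
*In particular, $Z(G)=Z(H)$ if $\overline w_{Y_1},\dots,\overline w_{Y_m}$ are linearly dependent.*

**Proof.** For any permutation $\pi$ of $[m]$,
$$
Z\big(K\langle Y_{\pi(1)},\dots,Y_{\pi(m)}\rangle\big)
=\sum_{\boldsymbol\phi}F_K(\boldsymbol\phi)\prod_j w_{Y_{\pi(j)}}(\phi_j).
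$$
Since $F_K$ is invariant under $\Lambda^m$, we may replace each $w$ by $\overline w$. The graph on the left is isomorphic to $G$ when $\pi$ is even, and to $H$ when $\pi$ is odd. Multiply by the sign of $\pi$ and sum over $\pi$. ∎

Next we find linear relations by grouping according to connected partitions. For a graph $Y$ on $[s]$, define
$$
d_r(Y)=\sum_{\sigma}\ \prod_{P\in\sigma}\min\{r,\ \gamma(Y[P])+1\},
$$
where $\sigma$ runs over the connected partitions of $Y$.

**Lemma 2.3.** *Consider a diagonal model in which the $t_c$ take at most $r$ values. The functions $w_{Y'}$, where $Y'$ is a spanning subgraph of $Y$, span a space of dimension at most $d_r(Y)$. Equality holds if there are exactly $r$ values, all non-zero, and each is taken by at least $s$ colours.*

**Proof.** For $J\subseteq E(Y)$, put
$$
u_J(\phi)=\prod_{vv'\in J}\big(W(\phi(v),\phi(v'))-1\big).
$$
We have $w_{Y'}=\sum_{J\subseteq E(Y')}u_J$. This system is unitriangular, so the two families have the same span.

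Let $\sigma(J)$ be the partition of $[s]$ into the components of $([s],J)$. Then $u_J(\phi)=0$ unless $\phi$ is constant on every part of $\sigma(J)$. If it is constant on every part, then
$$
u_J(\phi)=\prod_{P\in\sigma(J)}t_{\phi(P)}^{\,|J\cap E(Y[P])|}.
$$

Fix a connected partition $\sigma$, and let $V_\sigma$ be the span of the $u_J$ with $\sigma(J)=\sigma$. The exponents belonging to different parts vary independently. The exponent for $P$ runs through $\gamma(Y[P])+1$ consecutive integers, and its base takes at most $r$ values. Hence
$$
\dim V_\sigma\le\prod_{P\in\sigma}\min\{r,\gamma(Y[P])+1\}. \tag{2}
$$
Summing over $\sigma$ proves the upper bound.

Now assume the additional hypotheses. Let $\Phi_\sigma$ be the set of colourings whose non-empty colour classes are exactly the parts of $\sigma$. Every assignment of the $r$ values to the parts occurs in $\Phi_\sigma$. By the Vandermonde determinant, the restriction of $V_\sigma$ to $\Phi_\sigma$ has dimension equal to the right side of (2). So (2) is an equality, and restriction to $\Phi_\sigma$ is injective on $V_\sigma$.

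A function in $V_\tau$ vanishes on $\Phi_\sigma$ unless $\tau$ refines $\sigma$. Suppose that $\sum_\sigma f_\sigma=0$, with $f_\sigma\in V_\sigma$ not all zero. Choose $\sigma$ minimal under refinement with $f_\sigma\ne0$. Restricting the relation to $\Phi_\sigma$ gives a contradiction. Thus the sum of the spaces $V_\sigma$ is direct. ∎

To separate $G$ from $H$, we need a frame for which the sum in (1) does not vanish. In the rest of this section, $\Lambda$ is trivial.

Fix an even integer $g\ge4$, and numbers $\ell_u\in\{g,g+1\}$ for $u\in[s]$. Given an integer $N\ge0$ and a vector $\mathbf n=(n_{iu})$ of non-negative integers indexed by $\Omega$, define a frame $K(N,\mathbf n)$ as follows. For every even permutation $\pi$ of $[m]$, add to $\Omega$:

- a vertex $z_\pi$, with $N$ new leaves attached to it;
- for each $(i,u)\in\Omega$, a further $n_{iu}$ paths of length $\ell_u$ from $z_\pi$ to $(\pi(i),u)$, with all internal vertices new.

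Call a frame *admissible* if it is obtained by gluing along $\Omega$ one copy of $K(0,\mathbf 1)$ and finitely many frames $K(N,\mathbf n)$ with $\mathbf n\neq\mathbf 0$. Admissible frames are connected.

**Lemma 2.4.** *Take a diagonal matrix of weights $t_c>0$, with at least two colours. There are positive weights $x_c$ such that the following holds in the resulting diagonal model. For every non-zero $\Gamma$-invariant function $\Delta$ on the colourings of $\Omega$, some admissible frame $K$ satisfies*
$$
\sum_{\boldsymbol\phi}F_K(\boldsymbol\phi)\Delta(\boldsymbol\phi)\ne0.
$$

**Proof.** *Choosing the weights.* Let $X$ be the diagonal matrix with entries $x_c$. Put
$$
T_u=W(XW)^{\ell_u-1},\qquad \psi_c=\sum_dW(c,d)x_d=t_cx_c+\sum_dx_d.
$$
The entry $T_u(c,d)$ is the total weight of a path of length $\ell_u$ whose ends have colours $c$ and $d$, omitting the weights of the ends.

We claim that every $2\times2$ minor of $T_u$ is a non-zero polynomial in $x$. Take rows $k,k'$ and columns $c,c'$, named so that $c\ne k$. Set $x_k=x_c=1$ and all other weights to zero. The minor becomes
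$$
\det W[k,k'\mid k,c]\cdot\big(\det W[k,c\mid k,c]\big)^{\ell_u-2}\cdot\det W[k,c\mid c,c'].
$$
In each of these three submatrices, some colour $d$ indexes both a row and a column. Its determinant is therefore $\pm((1+t_d)y-1)$ for some $y\ge1$, which is non-zero. This proves the claim.

We may now choose positive $x_c$ for which all these minors are non-zero and the $\psi_c$ are distinct. Name the colours so that $\psi_1>\psi_2>\cdots$. Each function
$$
\rho_u(c)=T_u(2,c)/T_u(1,c)
$$
is then injective.

*Separating the orbits.* Let $F_0(\boldsymbol\phi)$ be the product of the vertex weights on $\Omega$. We have $F_{K(N,\mathbf n)}=F_0f_{N,\mathbf n}$, where
$$
f_{N,\mathbf n}(\boldsymbol\phi)=\prod_{\pi\text{ even}}\ \sum_c x_c\psi_c^NP_c^\pi,
\qquad
P_c^\pi=\prod_{i,u}T_u\big(c,\phi_{\pi(i)}(u)\big)^{n_{iu}}.
$$
Fix $\mathbf n$ and let $N\to\infty$. Then
$$
\frac{f_{N,\mathbf n}(\boldsymbol\phi)}{(x_1\psi_1^N)^{m!/2}}
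=\Big(\prod_\pi P_1^\pi\Big)
\Big(1+\frac{x_2}{x_1}\Big(\frac{\psi_2}{\psi_1}\Big)^{N}\Big(\sum_\pi\frac{P_2^\pi}{P_1^\pi}+o(1)\Big)\Big).
$$
So the values $f_{N,\mathbf n}(\boldsymbol\phi)$, for all $N$ and $\mathbf n$, determine all the sums
$$
\sum_{\pi\text{ even}}\ \prod_{i,u}\rho_u\big(\phi_{\pi(i)}(u)\big)^{n_{iu}}.
$$
These are the moments of a finite multiset of points in $\mathbb R^\Omega$, and they determine that multiset. Since the $\rho_u$ are injective, they determine the $\Gamma$-orbit of $\boldsymbol\phi$. The functions $f_{N,\mathbf 0}$ are constant, so those with $\mathbf n\ne\mathbf 0$ already separate the orbits.

*Interpolation.* A unital algebra of functions that separates the points of a finite set contains every function on that set. Hence the products of the $f_{N,\mathbf n}$ with $\mathbf n\ne\mathbf 0$ span all $\Gamma$-invariant functions.

The invariant function $F_0f_{0,\mathbf 1}\Delta$ is non-zero, because its first two factors are positive. So some such product $f$ satisfies
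$$
\sum_{\boldsymbol\phi}F_0\,f_{0,\mathbf 1}\,f\,\Delta\ne0.
$$
Gluing frames along $\Omega$ multiplies their functions $f_{N,\mathbf n}$. Therefore $F_0f_{0,\mathbf 1}f=F_K$ for an admissible frame $K$. ∎

## 3 Colouring polynomials of graphs

### 3.1 Separating the symmetric Tutte polynomial from its strong form

**Theorem 3.1.** *For all positive integers $r$ and $g$, there are connected simple bipartite graphs $G$ and $H$, of girth at least $g$, such that*
$$
G\equiv_rH\qquad\text{and}\qquad G\not\equiv_{r+1}H.
$$

**Proof.** We may assume that $g$ is even and at least 4. Let $Y$ consist of $r+1$ internally disjoint paths of length $g$ with the same two ends. Identify $V(Y)$ with $[s]$. The graph $Y$ is bipartite, has girth $2g$, and has cycle rank $r$.

The partition with one part contributes $r+1$ to $d_{r+1}(Y)$ and $r$ to $d_r(Y)$. No other partition contributes less to $d_{r+1}(Y)$ than to $d_r(Y)$. Hence
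$$
m:=d_{r+1}(Y)>d_r(Y).
$$

Take $(r+1)s$ colours, and let $t_c$ take each of the values $1,\dots,r+1$ exactly $s$ times. By Lemma 2.3, there are spanning subgraphs $Y_1,\dots,Y_m$ of $Y$ whose functions $w_{Y_i}$ are linearly independent. Let $\Lambda$ be trivial. Then
$$
\Delta(\boldsymbol\phi)=\det\big(w_{Y_i}(\phi_j)\big)_{i,j}
$$
is a non-zero $\Gamma$-invariant function.

Put $\ell_u=g$ on one side of the bipartition of $Y$, and $\ell_u=g+1$ on the other. Choose weights $x_c$ and a frame $K$ by Lemma 2.4, and let $G,H$ be the associated pair. Equation (1) gives $Z(G)\ne Z(H)$ in this model. Thus $G\not\equiv_{r+1}H$.

Now take any diagonal model in which the $t_c$ have at most $r$ values. By Lemma 2.3, the $m$ functions $w_{Y_i}$ lie in a space of dimension less than $m$. Lemma 2.2 gives $Z(G)=Z(H)$. Thus $G\equiv_rH$.

Both graphs are connected, since $K$ is connected. They are bipartite, with the vertices $z_\pi$ on the side where $\ell_u=g$. Every cycle either lies inside a block or contains one of the added paths, so it has length at least $g$. ∎

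**Corollary 3.2.** *The $U$-polynomial does not determine the strong $U$-polynomial of a simple graph. This remains true for connected bipartite graphs of arbitrarily large girth.*

In particular, the conclusion of Theorem 1.2 does not extend to graphs that are only locally trees, even if the whole of $X_G(x;t)$ is given.

### 3.2 Two colours

For complex numbers $\alpha$ and $\beta$, define
$$
D_G(\alpha,\beta;x)=\sum_{R\subseteq V(G)}x^{|R|}\,\alpha^{\epsilon(G[R])}\beta^{\epsilon(G-R)}.
$$
This is $Z(G)$ for a diagonal model with two colours. We call the vertices of $R$ red.

**Theorem 3.3.** *Fix $\alpha,\beta\in\mathbb C$. The polynomial $D_G(\alpha,\beta;x)$ is determined by $X_G(x;t)$ for all simple graphs $G$ if and only if*
$$
(\alpha-1)(\beta-1)(\alpha-\beta)(\alpha\beta-1)=0. \tag{3}
$$
*A single pair of connected graphs with 120 vertices serves as a counterexample whenever (3) fails.*

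**Proof.** *Sufficiency.* Let $n=\nu(G)$. If $\alpha=\beta$, then $D_G$ is a specialisation of $X_G(x;t)$.

For $1\le j\le n$, the coefficient of $x_1^jx_2\cdots x_{n-j+1}$ in $X_G(x;t)$ is
$$
(n-j)!\sum_{|R|=j}(1+t)^{\epsilon(G[R])}.
$$
This settles the case $\beta=1$. The case $\alpha=1$ follows from
$$
D_G(\alpha,\beta;x)=x^nD_G(\beta,\alpha;1/x). \tag{4}
$$

The coefficients with $j=n$ and $j=n-1$ determine the degree sequence. Also,
$$
\epsilon(G[R])-\epsilon(G-R)=\sum_{v\in R}\deg v-\epsilon(G).
$$
Hence, when $\alpha\beta=1$,
$$
D_G=\alpha^{-\epsilon(G)}\prod_v\big(1+x\alpha^{\deg v}\big),
$$
which is determined.

*The two graphs.* Take $m=4$ and $s=3$, and let $\Lambda$ be the symmetric group on $[3]$. Number the blocks $B_0,\dots,B_3$, and let $Y_i$ be a graph on three vertices with $i$ edges.

The *type* of a set $S\subseteq\Omega$ is $(|S\cap B_0|,\dots,|S\cap B_3|)$. Let $\mathcal S$ be the family of sets whose type is an even permutation of $(0,1,2,3)$. It consists of $12\cdot9=108$ sets of size six. Since $\Gamma$ is transitive on $\Omega$, each point of $\Omega$ lies in 54 of them.

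Form a frame $K$ by adding, for each $S\in\mathcal S$, one vertex whose neighbourhood is $S$. Put
$$
G=K\langle Y_0,Y_1,Y_2,Y_3\rangle,\qquad H=K\langle Y_1,Y_0,Y_2,Y_3\rangle.
$$
These graphs have 120 vertices. They are connected, since any two points of $\Omega$ lie in a common member of $\mathcal S$.

If all $t_c$ are equal, then $\overline w_{Y_i}(\phi)$ depends only on whether $\phi$ uses one, two or three colours. The four functions are therefore dependent. By Lemma 2.2,
$$
X_G(x;t)=X_H(x;t).
$$

*The determinant for two colours.* If $\phi$ has $j$ red vertices, then $\overline w_{Y_i}(\phi)=M_{ij}/\binom3j$, where
$$
(M_{i0},M_{i1},M_{i2},M_{i3})=\big(\beta^i,\ 3+(\beta-1)i,\ 3+(\alpha-1)i,\ \alpha^i\big).
$$
Replacing the two middle columns by $(1)_i$ and $(i)_i$ extracts a factor $3(\alpha-\beta)$. What remains is the confluent Vandermonde determinant with nodes $\beta,1,1,\alpha$. Hence
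$$
\det M=3(\alpha-1)^2(\beta-1)^2(\alpha-\beta)^2.
$$

The determinant in (1) vanishes unless the type of the red set is a permutation of $(0,1,2,3)$. In that case it equals $\pm\det M/9$, with the sign of the permutation. There are 108 red sets of each parity, and those of a given parity form one $\Gamma$-orbit.

Choose $R^+$ of type $(0,1,2,3)$, and obtain $R^-$ from it by interchanging $B_0$ and $B_1$. Equation (1) becomes
$$
D_G-D_H=\det M\cdot(F^+-F^-),
$$
where
$$
F^\pm=x^6\prod_{S\in\mathcal S}\big(x\alpha^{|S\cap R^\pm|}+\beta^{6-|S\cap R^\pm|}\big).
$$

*The contribution of the frame.* Suppose that $\beta\ne0$, and put $z=\alpha\beta$. Since $\sum_S|S\cap R^\pm|=6\cdot54=324$,
$$
F^\pm=x^6\beta^{324}\prod_{S\in\mathcal S}\big(1+x\beta^{-6}z^{|S\cap R^\pm|}\big).
$$
For $0\le j,k\le3$, let $A_{jk}$ be the coefficient of $y^k$ in $(1+zy)^j(1+y)^{3-j}$. Choosing $S$ one block at a time gives
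$$
\sum_{S\in\mathcal S}\big(z^{|S\cap R^+|}-z^{|S\cap R^-|}\big)=\det A.
$$
The matrix $A$ is the third symmetric power of $\begin{pmatrix}1&1\\1&z\end{pmatrix}$, so $\det A=(z-1)^6$. Consequently,
$$
D_G-D_H=3(\alpha-1)^2(\beta-1)^2(\alpha-\beta)^2(\alpha\beta-1)^6\beta^{318}\,x^7+O(x^8). \tag{5}
$$
This is non-zero if (3) fails and $\beta\ne0$. If (3) fails and $\beta=0$, then $\alpha\neq0$, and we apply (4). ∎

**Remark.** By (5), these graphs already differ in the numbers $\theta((7,113),\mathbf e;\cdot)$.

The same pair is separated by the loopy deletion–contraction rule of Kirillov, Nenashev, Shapiro and Vaintrob [9]. Let $L$ be a polynomial invariant of multigraphs with the following properties:

- it is multiplicative over components;
- it takes an independent indeterminate as its value on each one-vertex multigraph;
- $L(Q)=L(Q/e)+tL(Q-e)$ for every non-loop edge $e$, where the contracted edge is retained as a loop in $Q/e$.

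**Corollary 3.4.** *The $U$-polynomial does not determine $L$ on simple graphs.*

**Proof.** Use the two-colour model with vertex weights $\alpha/(\alpha-1)$ and $\beta/(\beta-1)$. Give a loop the weight $\alpha$ or $\beta$ according to its colour.

Each colour has a vertex weight $p$ and an edge weight $q$ satisfying $(q-1)p^2=qp$. It follows that $Z(Q)=Z(Q/e)+Z(Q-e)$, so $Z$ is a specialisation of $L$.

Take $\beta=2$. For the graphs of Theorem 3.3,
$$
Z(G)-Z(H)=2^{120}(D_G-D_H),\qquad\text{evaluated at }x=\frac{\alpha}{2(\alpha-1)}.
$$
The coefficient of $x^7$ in (5) is non-zero at $\alpha=0$. Hence this difference is non-zero for all sufficiently small $\alpha\ne0$. ∎

The following questions remain.

**Problem 3.5.** What is the least order of two simple graphs with the same $U$-polynomial and different strong $U$-polynomials?

**Problem 3.6.** Is there such a pair of planar graphs?

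## 4 Homomorphism cancellation

In this section, the target graphs may have loops. Call a class $\mathcal C$ of targets *universal* if every simple graph can be obtained by deleting the loops from an induced subgraph of a member of $\mathcal C$.

**Theorem 4.1.**

1. *If $\mathcal C$ is not universal, then there are non-isomorphic connected simple graphs $G$ and $H$ such that $\hom(G,Q)=\hom(H,Q)$ for every $Q\in\mathcal C$. The equalities also hold with arbitrary weights on the vertices of $Q$.*
2. *If $\mathcal C$ is universal and closed under taking induced subgraphs, then the numbers $\hom(G,Q)$, for $Q\in\mathcal C$, determine every simple graph $G$.*

**Proof.** *Part 1.* Take a simple graph that witnesses the failure of universality. At each of its vertices, attach a pendant path with three new vertices. Call the resulting graph $Y$, and identify $V(Y)$ with $[s]$. Any two vertices of $Y$ are distinguished by a third vertex that is adjacent to exactly one of them.

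Let $W$ be the adjacency matrix of some $Q\in\mathcal C$. For every $\phi\colon[s]\to V(Q)$, inclusion–exclusion gives
$$
\sum_{Y'\supseteq Y}(-1)^{\epsilon(Y')-\epsilon(Y)}w_{Y'}(\phi)
=\prod_{uv\in E(Y)}W(\phi(u),\phi(v))\prod_{uv\notin E(Y)}\big(1-W(\phi(u),\phi(v))\big).
$$
Here $Y'$ runs over simple graphs on $[s]$, and the last product is over pairs of distinct vertices.

If the right side were non-zero, then $\phi$ would preserve both adjacency and non-adjacency of distinct vertices. The distinguishing property would make $\phi$ injective. Its image would then induce $Y$ in $Q$, apart from loops, which is impossible. So the right side is zero.

Let $\Lambda$ be the symmetric group on $[s]$, and let $Y_1,\dots,Y_m$ represent all isomorphism classes of simple graphs on $[s]$. Averaging the identity over $\Lambda$ gives a linear relation among the $\overline w_{Y_i}$, in which the class of $Y$ has coefficient 1. By Lemma 2.2, the pair associated with any frame has the required equalities.

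It remains to choose a frame for which the two graphs are non-isomorphic. For each even permutation $\pi$ of $[m]$, add a path $p_0^\pi p_1^\pi\cdots p_m^\pi$. For $i\ge1$, join $p_i^\pi$ to every vertex of $B_{\pi(i)}$. This frame is connected.

In both $G$ and $H$, the vertices of $\Omega$ have degree at least $m!/2$, and all other vertices have degree at most $s+2$. Since $s\ge4$ and $m>\binom s2$, we have $m!/2>s+2$. An isomorphism from $G$ to $H$ would therefore preserve $\Omega$ and permute the added paths.

On each path, $p_0^\pi$ is the only vertex with no neighbour in $\Omega$. So the isomorphism would send $p_i^\pi$ to $p_i^{\pi'}$ for all $i$, where $\pi'$ is even. It would then permute the blocks by the even permutation $\pi'\pi^{-1}$. But the $Y_i$ are pairwise non-isomorphic, so this permutation must be the transposition $(1\,2)$. This is a contradiction.

*Part 2.* We use Lovász's argument. Suppose that $G$ and $H$ have the same counts, and that $\nu(G)\ge\nu(H)$. Choose $Q\in\mathcal C$ that becomes $G$ when its loops are deleted.

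By inclusion–exclusion over the induced subgraphs of $Q$, the graphs $G$ and $H$ have equally many vertex-surjective homomorphisms to $Q$. The graph $G$ has at least one. Hence $\nu(H)=\nu(G)$, and $H$ is isomorphic to a spanning subgraph of $G$. Interchanging $G$ and $H$ shows that they are isomorphic. ∎

The $k$th *Kneser chromatic function* of $G$ is $\sum_\kappa\prod_vx_{\kappa(v)}$, where $\kappa$ assigns a $k$-element set of positive integers to each vertex and adjacent vertices receive disjoint sets. These functions, taken for all $k$ together, determine $G$ [13].

**Corollary 4.2.** *For each fixed $k$, there are non-isomorphic connected simple graphs with the same $k$th Kneser chromatic function.*

**Proof.** An induced matching in the Kneser graph on $k$-element sets is a family of pairs $(A_i,A_i')$ such that $A_i\cap A_j'=\emptyset$ if and only if $i=j$. By the set-pair inequality of Bollobás [2], such a family has at most $\binom{2k}k$ members. The finite induced subgraphs of the Kneser graph therefore form a class that is not universal. Apply Theorem 4.1 with vertex weights. ∎
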